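\documentclass{elsarticle}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newcommand{\Hall}{\mathrm{Hall}}
\newcommand{\AG}{\mathrm{AG}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\GF}{\mathrm{GF}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\begin{document}

\begin{frontmatter}

\title{Maximal arcs and hyperovals in Hall planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
It is a long-standing problem whether a projective plane of odd order can
contain a maximal arc. We prove that in characteristic at least $11$ the Hall
plane of order $q^2$ has no maximal arc of degree at most $q$, and that for every
prime $p\ge7$ the Hall plane of order $p^2$ has no maximal arc at all. For even
$q\ge4$ we show that every hyperoval of the Hall plane meets the line at infinity,
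and comes from a hyperoval of $\PG(2,q^2)$ or from a set of even type generalizing
the Korchm\'aros--Mazzocca arcs. No algebraic form or symmetry of the point set is
assumed. The main tools are a congruence that survives derivation and a
differential identity for the R\'edei polynomial.
\end{abstract}

\end{frontmatter}

\section{Introduction}

A \emph{maximal arc of degree $d$} in a projective plane of order $N$ is a
non-empty set meeting each line in $0$ or $d$ points. We always exclude the
trivial cases, so $1<d<N$. Such a set has $(d-1)N+d$ points, $d$ divides $N$, and
the lines missing it form a maximal arc of degree $N/d$ in the dual plane. The
maximal arcs of degree $2$ are the \emph{hyperovals}. For even $N$ there are many
examples, among them those of Denniston \cite{Den} and Thas \cite{Thas}, and
Hamilton \cite{Ham} found maximal arcs in all Hall planes of even order. For odd
$N$ no example is known, and the Desarguesian case is settled.

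\begin{theorem}[Ball--Blokhuis--Mazzocca, \cite{BBM}]\label{bbm}
For odd $N$ there is no maximal arc in $\PG(2,N)$.
\end{theorem}

Much less is known in other planes of odd order. The planes of order $9$ were
searched by Penttila and Royle \cite{PR}, and Blokhuis, Hamilton and Wilbrink
\cite{BHW} showed that the construction of Thas cannot work in odd order.

The usual way to find arcs in a Hall plane is to take a known set of $\PG(2,q^2)$
and test whether it survives derivation. For conics the answer is complete, see
Blokhuis, Kov\'acs, Nagy and Sz\H onyi \cite{BKNS} and the papers quoted there, in
particular \cite{GS,OPP}. Barwick, Hui and Jackson \cite{BHJ} recently continued
this work in Andr\'e planes. Following a conjecture of Glynn and Steinke
\cite{GS}, they also raise the converse question: must an oval in a given position
be inherited?

Here we work in this converse direction. We start from an arbitrary maximal arc of
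the Hall plane and determine how it lies in the Desarguesian plane. For odd $q$
this leads to our main result.

\begin{theorem}\label{main}
Let $q>5$ be a power of a prime $p\ge5$ and let $1<d\le q$. If $p\in\{5,7\}$,
assume also that $d\ne q/p$. Then $\Hall(q^2)$ has no maximal arc of degree $d$.
\end{theorem}

\begin{corollary}\label{prime}
If $p\ge7$ is a prime, then neither $\Hall(p^2)$ nor its dual contains a maximal
arc.
\end{corollary}

As far as we know, this is the first infinite family of non-Desarguesian planes
proved to have no maximal arcs. For even $q$ we obtain the following. It is
proved in Section \ref{even} for all Andr\'e planes obtained by multiple
derivation.

\begin{theorem}\label{hyp}
Let $q\ge4$ be even, and let $S$ be the affine part of a hyperoval of
$\Hall(q^2)$. Then the hyperoval meets the line at infinity. Moreover, for every
direction $\delta$ of $\AG(2,q^2)$ there is a power $n_\delta$ of $2$ such that
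each line with direction $\delta$ meets $S$ in $0$ or $n_\delta$ points.
\end{theorem}

We do not solve the existence problem for Hall planes completely. Degrees larger
than $q$ remain open: in $\PG(2,q^2)$ they reduce to the smaller ones by duality,
but this reduction is not available here. Characteristic $3$ and the cases
excluded in Theorem \ref{main} also remain open, and we do not know whether
$n_\delta>2$ can occur in Theorem \ref{hyp}.

\section{The Hall plane}\label{hall}

Throughout, $q=p^h$ with $p$ prime, $N=q^2$ and $E=\GF(N)$. Directions of
$\AG(2,N)$ are identified with slopes. As derivation set we take the Baer subline
\[
D=\{m\in E\mid m^{q+1}=1\}.
\]
The affine Hall plane has the same points as $\AG(2,N)$. The lines $Y=mX+c$ with
$m\in D$ are replaced by the \emph{new lines} $Y=mX^q+c$, $m\in D$, and all other
lines are kept. Its projective closure is $\Hall(q^2)$. Each replaced line is the
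affine part of a Baer subplane of $\Hall(q^2)$.

More generally, let $\Lambda$ be a non-empty proper subset of $\GF(q)^*$, and make
the same replacement for all $m$ with $m^{q+1}\in\Lambda$. The result is an
Andr\'e plane, which we denote by $\mathcal A_\Lambda$. The map
$(x,y)\mapsto(x^q,y)$ shows that complementary sets $\Lambda$ give isomorphic
planes.

\section{Useful facts about character sums and polynomials}

Let $\omega$ be the Teichm\"uller character of $E$, with values in
$\mathbb Z_p[\zeta]$, where $\zeta$ has order $N-1$. All powers of $\omega$ are
given the value $0$ at $0$. Let $s(a)$ be the sum of the base $p$ digits of the
least non-negative residue of $a$ modulo $N-1$. We need the following consequence
of Stickelberger's theorem, see \cite[Chapter 11]{BEW}.

\begin{theorem}[Stickelberger]\label{stick}
If none of $a$, $k$, $a+k$ is divisible by $N-1$, then the Jacobi sum
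$J(a,k)=\sum_{u\in E}\omega^{-a}(u)\,\omega^{-k}(1-u)$ has $p$-adic valuation
\[
\bigl(s(a)+s(k)-s(a+k)\bigr)/(p-1).
\]
\end{theorem}

In $E[T,M]$ we put
\[
U=T^N-T,\qquad V=M^N-M.
\]
The next statement is the Nullstellensatz with multiplicities, see \cite{BS}.

\begin{proposition}\label{null}
If $F\in E[T,M]$ vanishes to order at least $n$ at every point of $E^2$, then
$F=\sum_{i=0}^nA_iU^iV^{n-i}$, where $A_i\in E[T,M]$ and
$\deg A_i\le\deg F-nN$.
\end{proposition}

Partial derivatives are written as subscripts. The Hasse derivatives with respect
to a variable $Z$ are defined by $F(Z+\tau)=\sum_jF^{(j)}(Z)\tau^j$. If a rational
function has a simple pole at a point, then its $j$-th Hasse derivative has a pole
of order exactly $j+1$ there.

\section{Intersections with the replaced lines}\label{lines}

Unless new lines are mentioned, \emph{line} now means a line of $\AG(2,N)$. Our
starting point is that congruences modulo a divisor of $q$ extend to the replaced
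lines.

\begin{proposition}\label{cong}
Let $d$ divide $q$ and let $S\subseteq\AG(2,N)$. Suppose that for each direction
outside $D$, all lines with that direction meet $S$ in the same number of points
modulo $d$. Then the same holds for each direction in $D$.
\end{proposition}

\begin{proof}
Congruences are modulo $d$ unless stated otherwise. Summing over the vertical
lines gives $|S|\equiv0$. For $0<k<N-1$ put
\[
\varphi(m)=\sum_{(x,y)\in S}\omega^{-k}(y-mx).
\]
By hypothesis $\varphi(m)\equiv0$ for $m\notin D$, and
$\sum_S\omega^{-k}(x)\equiv0$. It is enough to prove that $\varphi\equiv0$ on $D$
for every $k$. Indeed, Fourier inversion on $E^*$ then shows that the lines
$Y=mX+c$ with $c\ne0$ have congruent intersection numbers, and $|S|\equiv0$ takes
care of $c=0$. The automorphism $\zeta\mapsto\zeta^p$ permutes the digits of $k$
cyclically, so we may assume that $p\nmid k$.

Let $c_a=\sum_{m\ne0}\varphi(m)\omega^{-a}(m)$. Only the terms with $m\in D$
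matter, so $c_a$ modulo $d$ depends only on $a$ modulo $q+1$. By Fourier inversion
on the group $D$, it suffices to find in each residue class modulo $q+1$ an $a$
with $c_a\equiv0$.

If $N-1$ divides $a$, then $c_a\equiv0$, because $\varphi(0)\equiv0$ and
$\sum_{m\in E}\varphi(m)$ is divisible by $N$. If $N-1$ divides $a+k$, the same
argument applies with $x$ and $y$ interchanged. In all other cases the points
with $xy=0$ contribute nothing, and substituting $m=uy/x$ gives
\[
c_a=J(a,k)\sum_{(x,y)\in S}\omega^a(x)\,\omega^{-a-k}(y).
\]
So in these cases it suffices that $q$ divides $J(a,k)$.

The numbers $a=q-1+iq$, $0\le i\le q-1$, represent every class modulo $q+1$ except
$-1$. Their last $h$ digits equal $p-1$, so adding $k$ causes at least $h$
carries, and Theorem \ref{stick} gives valuation at least $h$. For the class $-1$
take $a=N-2$. Then $s(a)=2h(p-1)-1$ and $s(a+k)=s(k)-1$, so the valuation is $2h$.
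\end{proof}

From here to the end of Section \ref{small}, $K$ is a maximal arc of degree $d$ in
$\Hall(q^2)$, where $q$ and $d$ are as in Theorem \ref{main}. Let $S$ be its
affine part and let $t=N/d$. Then $|S|=(d-1)N+\varepsilon d$, where
$\varepsilon=1$ if $K$ misses the line at infinity and $\varepsilon=0$ otherwise.

Put $n_\ell=|\ell\cap S|$. By Proposition \ref{cong}, each direction $\delta$ has
a \emph{weight} $w_\delta\in\{0,\dots,d-1\}$ such that
\[
n_\ell+w_\delta=d(e_\ell+1)
\]
with an integer $e_\ell\ge-1$, for every line $\ell$ with direction $\delta$. We
call $\ell$ \emph{long} if $e_\ell\ge1$. For $\delta\notin D$ the weight is $1$ if
$\delta\in K$ and $0$ otherwise, and there are no long lines with direction
$\delta$.

Counting from an affine point outside $S$ shows that $d$ divides $\sum w_\delta$.
Define the integer $e$ by $|S|+\sum w_\delta=(d-1)N+d(e+1)$. Counting from a point
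of $S$ gives the first of the relations
\begin{equation}\label{excess}
\sum_{\ell\ni P}e_\ell=e\quad(P\in S),\qquad\qquad
de\le\sum_{\delta\in D}w_\delta\le(d-1)(q+1).
\end{equation}
The second holds because the weights outside $D$ add up to at most
$d(1-\varepsilon)$. In the first relation all terms are non-negative, and only
long lines contribute.

Let $a$ now denote the number of $\delta\in D$ with $w_\delta=1$.

\begin{lemma}\label{var}
In a direction of weight $w\ge1$ the numbers $e_\ell$ are non-negative and add up
to $(w-1)t+\varepsilon$. Moreover,
\begin{equation}\label{variance}
d\sum_{\ell\ \mathrm{long}}e_\ell(e_\ell-1)
+t\sum_{w_\delta\ge2}(w_\delta-2)(d-w_\delta)\le at(d-1).
\end{equation}
\end{lemma}

\begin{proof}
The first assertion follows from $\sum n_\ell=|S|$. For $\delta\in D$ let
$\Theta_\delta=\sum n_\ell e_\ell-w_\delta|S|/d$, the sum being over the lines
with direction $\delta$. By \eqref{excess}, $\sum_{\delta\in D}\Theta_\delta\le0$.
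If $w_\delta=0$, then $\Theta_\delta=d\sum e_\ell(e_\ell+1)$. If
$w=w_\delta\ge1$, then $n_\ell e_\ell=de_\ell(e_\ell-1)+(2d-w)e_\ell$, and the
first assertion yields
\[
\Theta_\delta=d\sum e_\ell(e_\ell-1)+t(w-2)(d-w)+2\varepsilon(d-w).
\]
Adding these expressions gives \eqref{variance}.
\end{proof}

\begin{lemma}\label{short}
If $\ell$ is a replaced line, then $n_\ell\le q+d$.
\end{lemma}

\begin{proof}
There are $q(q+1)$ new lines meeting the affine Baer subplane $\ell$ in $q$
points. A point of $\ell$ is on $q+1$ of them, and any other affine point is on
exactly one. Hence $|S|+qn_\ell\le dq(q+1)$, while $|S|\ge(d-1)q^2$.
\end{proof}

\section{The R\'edei polynomial}\label{redei}

After a linear change of coordinates we may assume that the vertical direction is
outside $D$ and has weight $0$. The equation of $D$ is not needed in the rest of
the proof of Theorem \ref{main}. Put
\[
R(T,M)=\prod_{(x,y)\in S}(T+xM-y)\prod_{\delta\in E}(M-\delta)^{w_\delta}.
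\]
This polynomial has degree $(d-1)N+d(e+1)$. If $\ell$ is the line $Y=mX+c$, then
$R$ has multiplicity $d(e_\ell+1)$ at $(c,m)$.

For an affine point $z=(x,y)$, let $z^*$ be the line $T=y-xM$ of the
$(T,M)$-plane. On $z^*$ we have $U=-xV$. Write $e(z,m)=e_\ell$, where $\ell$ is
the line through $z$ with slope $m$. Up to non-zero constant factors,
\begin{align}
R(y-xM,M)&=V^d\prod_{m\in E}(M^d-m^d)^{e(z,m)}&&\text{if }z\notin S,\label{off}\\
R_T(y-xM,M)&=V^{d-1}\prod_{m\in D}(M^d-m^d)^{e(z,m)}&&\text{if }z\in S.\label{on}
\end{align}

\begin{lemma}\label{order}
There are $A_i\in E[T,M]$ of degree at most $B=de+d-1$ such that
$R_T=\sum_{i=0}^{d-1}A_iU^iV^{d-1-i}$.
\end{lemma}

\begin{proof}
By Proposition \ref{null} we have to show that $R_T$ vanishes to order at least
$d-1$ at each $(c,m)\in E^2$. Let $\ell$ be the corresponding line. The claim is
clear if $e_\ell\ge0$. Otherwise $\ell$ misses $S$. By \eqref{off}, $R$ then
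restricts to a polynomial in $(M-m)^d$ on each of the $N$ lines $z^*$, $z\in\ell$,
and these all pass through $(c,m)$. So the homogeneous parts of degree
$1,\dots,d-1$ in the Taylor expansion of $R$ at $(c,m)$ are zero.
\end{proof}

Define
\[
G(X,Y,M)=\sum_{i=0}^{d-1}A_i(Y-XM,M)(-X)^i.
\]
It has degree at most $B$ in $(Y,M)$ and at most $B+d-1$ in $(X,Y)$. For every
affine point $z=(x,y)$ we have $R_T(y-xM,M)=V^{d-1}G(z,M)$. If $\ell$ is a long
line with slope $\delta$, then $R_T$ has multiplicity at least $d(e_\ell+1)-1$ at
the corresponding point. Therefore
\begin{equation}\label{along}
(M-\delta)^{de_\ell}\ \text{ divides }\ G(z,M)\quad\text{for all }z\in\ell.
\end{equation}

\begin{lemma}\label{few}
Suppose that some line with direction $\delta\in D$ meets $S$ and is not long.
Then at most $B$ lines with direction $\delta$ are long.
\end{lemma}

\begin{proof}
We have $G(x,\delta x+c,\delta)=\sum A_i(c,\delta)(-x)^i$. If $Y=\delta X+c$ is
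long, this vanishes for all $x\in E$ by \eqref{along}, so $c$ is a root of every
$A_i(T,\delta)$. By \eqref{on} and the hypothesis, these polynomials are not all
zero.
\end{proof}

The next proposition is the heart of the proof. The polynomials $C_j$ below are a
variant of the symmetric functions used by Ball and Blokhuis \cite{BB} in their
second proof of Theorem \ref{bbm}. The idea of reaching a contradiction through a
$p$-th power of too small degree also comes from \cite{BB,BBM}. Their situation
corresponds to $e=0$.

\begin{proposition}\label{key}
Assume that $B\le N-d$.
\begin{enumerate}[(a)]
\item We have $G=H(X,Y,M^d)$, where $H\in E[X,Y,Z]$ has degree $e$ in $Z$.
\item Let $1\le s\le p-2$, and let $\gamma\in E(Z)$ have no finite poles outside
$\{\delta^d\mid\delta\in D\}$. Then $H^{(s)}\ne\gamma H$.
\end{enumerate}
\end{proposition}

\begin{proof}
The substitution $(T,M)\mapsto(T+\tau U,M+\tau V)$ sends a linear factor $L$ of
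$R$ to $L+\tau(L^N-L)$. Hence
\[
R(T+\tau U,M+\tau V)=R\sum_jC_j\tau^j,
\]
where $C_j$ is the $j$-th elementary symmetric function of the polynomials
$L^{N-1}-1$. In particular $\deg C_j\le j(N-1)$. The substitution preserves every
line $z^*$. So by \eqref{off}, if $d\nmid j$ then $C_j$ vanishes on the $N^2-|S|$
lines $z^*$ with $z\notin S$. For $j\le N-d$ this number exceeds $j(N-1)$, and
$C_j=0$. Working modulo $\tau^{N-d+1}$, we obtain
\begin{equation}\label{flow}
R(T+\tau U,M+\tau V)\equiv(1-\tau)^d\sum_jR^{[j]}\tau^{dj},
\qquad R^{[j]}=R\sum_{i=0}^jC_{di}.
\end{equation}

Now differentiate with respect to $T$. The left-hand side becomes
$(1-\tau)R_T(T+\tau U,M+\tau V)$. Modulo $\tau^N$ the substitution multiplies both
$U$ and $V$ by $1-\tau$. By Lemma \ref{order} we can thus cancel $(1-\tau)^d$ and
get
\begin{equation}\label{dflow}
\begin{split}
\sum_jR^{[j]}_T\tau^{dj}
&\equiv\sum_iA_i(T+\tau U,M+\tau V)U^iV^{d-1-i}\\
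&=V^{d-1}G(\xi,\eta,M+\tau V),
\end{split}
\end{equation}
where $\xi=-U/V$ and $\eta=T+\xi M$.

(a) On $z^*$ we have $(\xi,\eta)=z$. The polynomial $G(z,M+\tau V)$ has degree at
most $B\le N-d$ in $\tau$, so by \eqref{dflow} it is a polynomial in $\tau^d$.
Hence $G(z,M)\in E[M^d]$ for all $z\in E^2$. Since $G$ has degree less than $N$ in
$(X,Y)$, it follows that $G=H(X,Y,M^d)$. The degree of $H$ in $Z$ is at most
$\lfloor B/d\rfloor=e$. For $P\in S$ the polynomial $H(P,Z)$ has degree exactly
$e$, by \eqref{excess} and \eqref{on}.

(b) Note that $ds\le N-d$. By (a) and \eqref{dflow},
\[
R^{[j]}_T=V^{d-1+dj}H^{(j)}(\xi,\eta,M^d)\qquad(0\le j\le s).
\]
Suppose that $H^{(s)}=\gamma H$, and put
\[
W=R^{[s]}-V^{ds}\gamma(M^d)R\ \in E(M)[T].
\]
Then $W_T=0$, so $W$ is a polynomial in $T^p$. It is divisible by $R$, so it has
the $|S|$ distinct roots $y-xM$, $(x,y)\in S$, each with multiplicity at least
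$p$. On the other hand $ds\le d(p-2)\le(p-1)(d-1)$, whence
\[
\deg_TW\le|S|+ds(N-1)<p|S|.
\]
Therefore $W=0$.

Choose a slope $m\in E\setminus D$ of weight $0$. As $|S|<dN$, some line with this
slope misses $S$. Let $z$ be a point on it. By \eqref{off}, the restriction of $R$
to $z^*$ is $V^dr(M^d)$, where $r\in E(Z)$ has a simple pole at $m^d$. By
\eqref{flow}, the restriction of $R^{[s]}$ is $V^{d+ds}r^{(s)}(M^d)$. So $W=0$
gives $r^{(s)}=\gamma r$. At $m^d$ the left-hand side has a pole of order
$s+1\ge2$ and the right-hand side has at most a simple pole, a contradiction.
\end{proof}

\section{Maximal arcs of degree $q$}

For $d=q$ we show that $e$ is so small that a Hasse derivative of low order
annihilates $H$.

\begin{lemma}\label{etwo}
If $d=q$, then $e\le2$.
\end{lemma}

\begin{proof}
By Lemma \ref{short} we have $e_\ell\le1$ for all lines. So by Lemma \ref{var}, a
direction $\delta\in D$ of weight $w\ge1$ has exactly $(w-1)q+\varepsilon<N$ long
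lines. Its other lines contain $q-w\ge1$ points of $S$. Lemma \ref{few} gives
$(w-1)q\le qe+q-1$, that is, $w\le e+1$.

Suppose that $e\ge3$, and put $u=\min(e+1,q-1)$. Then $4\le u\le q-1$, all weights
are at most $u$, and $\sum_Dw_\delta\ge q(u-1)$ by \eqref{excess}. It follows that
\[
a(u-1)\le\sum_{\delta\in D}(u-w_\delta)\le q+u,
\qquad
\sum_{w_\delta\ge2}(w_\delta-2)\ge q(u-3)-2+a.
\]
Now \eqref{variance} yields $(q-u)\bigl(q(u-3)-2+a\bigr)\le a(q-1)$, and hence
\[
(q-u)\bigl(q(u-3)-2\bigr)-(q+u)\le0.
\]
The left-hand side is concave in $u$. Its values at $u=4$ and $u=q-1$ are
$q^2-7q+4$ and $q^2-6q-1$. Both are positive for $q\ge7$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $d=q$]
By Lemma \ref{etwo}, $B<3q\le N-d$, so Proposition \ref{key} applies. Part (a)
gives $H^{(e+1)}=0$. Since $e+1\le3\le p-2$, this contradicts part (b) with
$\gamma=0$.
\end{proof}

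In a plane of order $p^2$ the only possible degree is $p$, so Corollary
\ref{prime} is proved as well.

\section{Maximal arcs of smaller degree}\label{small}

Let $d<q$. By \eqref{excess} we have $B\le N-d$, so $H$ is defined. Now $e$ may be
large compared with $p$. We show instead that the logarithmic derivative of $H$
with respect to $Z$ does not depend on $X$ and $Y$. Geometrically this means that,
modulo $p$, the number $e_\ell$ of a line meeting $S$ depends only on its
direction.

\begin{proposition}\label{factor}
If $F$ is an irreducible factor of $H$ in $E[X,Y,Z]$, then $F\in E[Z]$ or $F_Z=0$.
\end{proposition}

\begin{proof}
Suppose not, and let $f\ge1$ be the degree of $F$ in $Z$. We shall use $F$ to
cover $S$ with too few long lines.

\underline{Step 1: the covering.}
For a long line $\ell:Y=\delta X+c$, let $\mu_\ell$ be the exponent of
$Z-\delta^d$ in $F(X,\delta X+c,Z)$. The polynomial $H(X,\delta X+c,Z)$ has degree
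less than $N$ in $X$, so by \eqref{along} it is divisible by
$(Z-\delta^d)^{e_\ell}$. At a point $P\in\ell\cap S$ the exponent is exactly
$e_\ell$, by \eqref{on}. Specializing $X$ cannot decrease the exponent in any
factor of $H$, so at $P$ it does not increase in any factor either. Thus
$\delta^d$ is a root of $F(P,Z)$ of multiplicity exactly $\mu_\ell$.

Since $H(P,Z)$ has the full degree $e$, the polynomial $F(P,Z)$ has degree $f$. By
\eqref{on}, all its roots come from long lines through $P$. Therefore
\begin{equation}\label{cover}
\sum_{\ell\ni P}\mu_\ell=f\qquad\text{for all }P\in S.
\end{equation}
Here and below the sums run over long lines. In particular $\mu_\ell\le f$.

\underline{Step 2: the size of the covering.}
Give $X$, $Y$, $Z$ the degrees $0$, $1$, $d$. Then $H$ has degree at most
$de+d-1$ and $H/F$ has degree at least $d(e-f)$. Writing $F=\sum F_i(X,Y)Z^i$, we
conclude that
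\[
\deg_YF_i\le d(f-i)+d-1.
\]
A line with slope $\delta$ and $\mu_\ell\ge1$ gives a linear factor of
$F(X,Y,\delta^d)$, which is non-zero because $F$ is irreducible and not in $E[Z]$.
So there are at most $df+d-1$ such lines. A direction of weight $1$ has at most
one long line, by Lemma \ref{var}. With $b=q+1-a$, the number of lines with
$\mu_\ell\ge1$ is thus at most $b(df+d-1)+a$.

The discriminant $\Delta$ of $F$ with respect to $Z$ is non-zero, because $F$ is
irreducible and $F_Z\ne0$. It is homogeneous of degree $2f-2$ in the $F_i$, and
isobaric of weight $f(f-1)$ when $F_i$ has weight $f-i$. Hence
\[
\deg_Y\Delta\le df(f-1)+(2f-2)(d-1)\le d(f-1)(f+2).
\]
The Sylvester matrix of $F$ and $F_Z$, taken with formal degrees $f$ and $f-1$,
has determinant $\pm F_f\Delta$. Modulo $Y-\delta X-c$ its corank is at least
$\mu_\ell-1$, and $F_f$ does not vanish identically on $\ell$. So
$(Y-\delta X-c)^{\mu_\ell-1}$ divides $\Delta$ whenever $\mu_\ell\ge1$. It follows
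that
\[
\sum\mu_\ell\le bdf+\bigl(a+b(d-1)\bigr)+d(f-1)(f+2).
\]
By \eqref{excess} we have $df\le de\le a+b(d-1)$. Using this in the last term, we
get
\begin{equation}\label{size}
\sum\mu_\ell\le f\Phi,\qquad\sum\mu_\ell^2\le f^2\Phi,
\qquad\text{where }\Phi=2(d-1)b+q+1+2d.
\end{equation}

\underline{Step 3: the count.}
Inequality \eqref{variance} implies $d^2\sum(e_\ell-1)^2\le aN(d-1)$. From
\eqref{cover}, \eqref{size} and the Cauchy--Schwarz inequality,
\begin{align*}
f(d-1)N\le f|S|=\sum n_\ell\mu_\ell
&\le2d\sum\mu_\ell+d\sum(e_\ell-1)\mu_\ell\\
&\le2df\Phi+f\sqrt{aN(d-1)\Phi}.
\end{align*}
Put $\rho=d/q$, $\alpha=a/q$ and $\beta=\Phi/\bigl(2(d-1)q\bigr)$. Dividing by
$f(d-1)N$ we obtain
\[
1\le4\rho\beta+\sqrt{2\alpha\beta}\le(\alpha+\beta)\lambda,
\qquad\lambda=2\rho+\sqrt{4\rho^2+\tfrac12}.
\]
Indeed, $\lambda$ is the larger eigenvalue of the middle expression, viewed as a
quadratic form in $\sqrt\alpha$ and $\sqrt\beta$. Furthermore
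\[
\alpha+\beta=1+\frac1q+\frac{1+1/q+2\rho}{2(d-1)}.
\]
If $p\ge11$, then $d\ge11$, $\rho\le1/11$ and $q\ge121$, so $\alpha+\beta<1.07$
and $\lambda<0.92$. If $p\in\{5,7\}$, then $d\ne q/p$ by assumption. In that case
$d\ge5$, $\rho\le1/25$ and $q\ge125$, so $\alpha+\beta<1.15$ and $\lambda<0.8$.
In both cases $(\alpha+\beta)\lambda<1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $d<q$]
By \eqref{on}, an irreducible factor of $H$ lying in $E[Z]$ is a scalar multiple
of $Z-\delta^d$ for some $\delta\in D$. By Proposition \ref{factor}, the other
factors contribute nothing to $H_Z/H$. So $H^{(1)}=\gamma H$, where
$\gamma\in E(Z)$ has poles only at such points $\delta^d$. This contradicts
Proposition \ref{key}(b).
\end{proof}

\begin{question}
Can a Hall plane of odd order $q^2$ contain a maximal arc of degree larger than
$q$?
\end{question}

\section{Hyperovals for $q$ even}\label{even}

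For $d=2$ the derivative of the R\'edei polynomial can be written down explicitly,
and far more lines may be replaced.

\begin{theorem}\label{half}
Let $q\ge4$ be even. Let $\mathcal A$ be an affine plane on the point set of
$\AG(2,N)$ that shares at least $N/2+2$ parallel classes with $\AG(2,N)$. Let
$\Omega$ be a hyperoval of its projective closure, with affine part $S$.
\begin{enumerate}[(a)]
\item If $\Omega$ meets the line at infinity, then for every direction $\delta$ of
$\AG(2,N)$ there is a divisor $n_\delta$ of $N$ such that each line with direction
$\delta$ meets $S$ in $0$ or $n_\delta$ points.
\item If $\mathcal A$ is one of the Andr\'e planes $\mathcal A_\Lambda$, then
$\Omega$ meets the line at infinity.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\Gamma$ be the set of directions of the shared classes. For each of them, the
numbers $n_\ell=|\ell\cap S|$ have constant parity. Hence for $0<k<N-1$ the binary
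form $\sum_S(ux+vy)^k$ in $u,v$ has at least $|\Gamma|$ zeros on $\PG(1,N)$. If
$k<N/2$, it is therefore zero. Any $k<N-1$ can be made smaller than $N/2$ by a
cyclic shift of its binary digits, so the sum vanishes for all $u,v\in E$ and all
$0<k<N-1$. As $|S|$ is even, it follows that $n_\ell$ has constant parity in every
direction of $\AG(2,N)$. Call this parity $w_\delta\in\{0,1\}$.

Choose coordinates so that the vertical direction is in $\Gamma\setminus\Omega$.
Put $O(M)=\prod_{\delta\in E}(M-\delta)^{w_\delta}$ and
\[
R=O\prod_{(x,y)\in S}(T+xM+y)
=O\cdot\bigl(T^{|S|}+\sigma(M)T^{|S|-2}+\cdots\bigr).
\]
The term $T^{|S|-1}$ is missing because $\sum_Sx=\sum_Sy=0$.

For each $m\in E$ the polynomial $R(T,m)$ is a square, possibly zero. So $R_T=VA$
for some $A\in E[T,M]$. The restriction of $R$ to any line $z^*$, $z=(x,y)$, is
also a square. Thus $R_M=xR_T=UA$ on $z^*$. There are $N^2$ such lines and
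$\deg R\le2N+2$, so $R_M=UA$ identically. Comparing the leading terms in $T$ gives
\begin{equation}\label{explicit}
A=\begin{cases}O'&\text{if }|S|=N,\\
O'T^2+(O\sigma)'&\text{if }|S|=N+2.\end{cases}
\end{equation}
Let $P\in S$, and let $\ell$ be the line through $P$ with slope $\delta\in E$. As
in \eqref{on}, the restriction of $A$ to $P^*$ is non-zero and vanishes at
$M=\delta$ to order exactly $n_\ell+w_\delta-2$.

(a) Here $|S|=N$, so by \eqref{explicit} this order does not depend on $P$. Hence
all lines with slope $\delta$ that meet $S$ do so in the same number $n_\delta$ of
points, and $n_\delta$ divides $|S|=N$. For the vertical direction $n_\delta=2$.

(b) Suppose that $|S|=N+2$. We may keep the coordinates of Section \ref{hall}. Put
$\kappa=\sum_Sxy$ and fix $\nu\in\Lambda$. For each of the $q+1$ elements $m$ with
$m^{q+1}=\nu$, all lines $Y=mX^q+c$ meet $S$ in an even number of points. So
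\[
0=m\sum_S(y+mx^q)^{q+1}
=\kappa^qm^2+m\sum_S(y^{q+1}+\nu x^{q+1})+\nu\kappa .
\]
This quadratic equation in $m$ has more than two roots, whence $\kappa=0$.

The coefficient of $M$ in $\sigma$ is $(\sum_Sx)(\sum_Sy)+\kappa=0$. Therefore
$\sigma=(x_0M+y_0)^2$ for some affine point $z_0=(x_0,y_0)$, and \eqref{explicit}
becomes
\[
A=O'\,(T+x_0M+y_0)^2.
\]
Since $A$ vanishes on $z_0^*$, we have $z_0\notin S$. If $P\in S$ and the line
$\ell=Pz_0$ has slope $\delta\in E$, then $n_\ell+w_\delta\ge4$, so
$\delta\notin\Gamma$. The points joined to $z_0$ in a direction outside $\Gamma$
are covered by $N+1-|\Gamma|\le N/2-1$ lines of $\mathcal A$. Together with the
vertical line through $z_0$, these cover $S$. Thus $|S|\le N$, a contradiction.
\end{proof}

Up to isomorphism every $\mathcal A_\Lambda$ has $|\Lambda|<q/2$, and then it
shares at least $q(q+1)/2+2$ classes with $\AG(2,N)$. So Theorem \ref{half}
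applies to all these planes, and Theorem \ref{hyp} is the case $\Lambda=\{1\}$.
Part (b) extends to arbitrary hyperovals the fact that for even $q$ no ellipse is
inherited, see \cite{BKNS}.

In the situation of part (a), let $\mathcal O$ be the set of directions with
$n_\delta=1$. Counting from a point of $S$ gives
\[
|\mathcal O|=2+\sum_{\delta\notin\mathcal O}(n_\delta-2),
\]
and $S\cup\mathcal O$ meets every line of $\PG(2,N)$ in an even number of points.
If no $n_\delta$ exceeds $2$, this set is a hyperoval. If exactly one does, it is
an arc of type $(0,2,n_\delta)$ in the sense of Korchm\'aros and Mazzocca
\cite{KM}. For such arcs the concurrency of the long secants is a theorem of
G\'acs and Weiner \cite{GW}, and part (a) is a statement of the same kind. In
particular, inheritance can be tested at a single point.

\begin{corollary}
Let $q\ge4$ be even, and let $S$ be the affine part of a hyperoval of
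$\Hall(q^2)$. Suppose that some point of $S$ lies on no replaced line containing
three points of $S$. Then $S$ is the affine part of a hyperoval of $\PG(2,q^2)$.
\end{corollary}

\begin{question}
Is the affine part of every hyperoval of $\Hall(q^2)$ the affine part of a
Desarguesian hyperoval, at least for large even $q$?
\end{question}

\end{document}
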